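\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hdim}{h_{\mathrm{dim}}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title[Localization along arbitrary F\o lner sequences]{Localization of Metric Mean Dimension along Arbitrary F\o lner Sequences: Sharp Bounds and Exact Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Zhang and Zhang showed that the metric mean dimension of an amenable group action can be computed from the topological, packing or Bowen entropy of its $\varepsilon$-stable sets, along tempered F\o lner sequences satisfying a growth condition. We determine what happens along every F\o lner sequence. Bowen's entropy recovers at least the fraction $1-\tau$ of the metric mean dimension, where $\tau\in[0,1]$ is the Tauberian threshold of the sequence, and for every sequence some action attains this fraction (Theorem \ref{A}). Consequently the Bowen formula holds for all actions if and only if bounded functions obey the pointwise ergodic theorem along the sequence. The packing formula holds for all actions if and only if the number of sets of cardinality $m$ in the sequence is at most exponential in $m$ (Theorem \ref{B}). The same optimal constant $1-\tau$ governs the dimensional formulas for topological conditional entropy and relative entropy (Theorem \ref{C}), which answers a question of He and Zhang.
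\end{abstract}

\maketitle

\section{Introduction}

Mean dimension \cite{Gro} and metric mean dimension \cite{LW} measure the size of dynamical systems whose entropy is infinite. The second is defined by counting all orbits at a small scale. Building on an argument of Bowen \cite{Bow}, Tsukamoto \cite{Tsu} found that for $\mathbb Z^k$- and $\mathbb R^k$-actions it suffices to count the orbits inside the $\varepsilon$-stable set of one point at a time. For a single map, Yang, Chen and Zhou showed that the count may also be made with packing entropy or with Bowen's dimensional entropy; see \cite[\S1]{HZZ} for references.

He, Zhang and Zhang \cite[Theorems 2.1 and 2.3]{HZZ} proved all three localization formulas for countable amenable groups. They assume that the F\o lner sequence is tempered and that $|F_n|/\log n\to\infty$. They remove these assumptions for the formula with topological entropy \cite[Theorem 4.4]{HZZ}, but not for the other two. The same assumptions appear in the dimensional formulas for topological conditional entropy and relative entropy \cite[Theorems 1.1 and 1.3]{HZ}; as reported there, the latter was found independently by Dou, Wang and Zhou. He and Zhang ask in \cite[\S1]{HZ} whether their formula for conditional entropy holds along arbitrary F\o lner sequences. For the entropy of the whole space, equality with Bowen's entropy was proved by Zheng and Chen \cite{ZC} under both assumptions, and by Dou and Zhang \cite{DZ} under temperedness alone. Equality with packing entropy was proved by Dou, Zheng and Zhou \cite{DZZ} under the growth condition. In the other direction, Qu, Liang and Zhang \cite[\S5]{QLZ} have a non-tempered sequence in $\mathbb Z$ along which the upper and lower limits defining the mean dimension of fibres differ.

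\smallskip

In this paper we replace these sufficient conditions by necessary and sufficient ones, and we compute the exact loss when they fail.

\smallskip

The Bowen formula is controlled by one number $\tau$, the least level above which the maximal operator of the sequence satisfies a Tauberian condition. Such conditions characterize density bases in differentiation theory \cite{BF,HP}. Above the level $\tau$, a greedy selection in the style of Ornstein and Weiss \cite{OW} takes the place of the Lindenstrauss covering lemma used in \cite{DZ,HZZ,HZ}. We combine it with the compactness argument of \cite{Bow,HZZ} and the weighted count of \cite{DZ}.

Below the level $\tau$, there are sparse subsets of the group that fill a fixed proportion of some translated F\o lner set at every position. This is the sweeping out phenomenon of \cite{AJ}, and we obtain it from random translates, in the spirit of Conze \cite{Con}. It does not yet give a counterexample, because Bowen's entropy charges for every F\o lner set used in a cover, and too many may be needed. The main step of the construction is to discard all but exponentially many of them. For this we borrow the planting trick from the proof of the spread lemma in \cite{MNSZ}.

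We work with countable amenable groups only. The question on sofic groups raised in \cite{HZZ} is not addressed here.

\smallskip

Section \ref{state} contains the statements and Section \ref{prelim} the definitions. Section \ref{thresh} studies the two sides of the threshold $\tau$. Section \ref{proofs} proves the inequalities, and Section \ref{constr} constructs the actions which show that they are optimal.

\section{Statements of main results}\label{state}

Throughout, $G$ is a countably infinite amenable group with identity $e_G$, and $\{F_n\}$ is an \emph{arbitrary} F\o lner sequence: $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. In particular $|F_n|\to\infty$. A \emph{$G$-action} is an action by homeomorphisms on a nonempty compact metric space $(X,d)$. The \emph{$\varepsilon$-stable set} of $x\in X$ is
\[
\Gamma_\varepsilon(x)=\{y\in X: d(gx,gy)\le\varepsilon\text{ for all }g\in G\}.
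\]
Let $\htop(Z,\delta)$, $h^P(Z,\delta)$ and $h^B(Z,\delta)$ be the topological, packing and Bowen entropies of $Z\subset X$ at scale $\delta$ along $\{F_n\}$ (see \S\ref{entropies}). Put
\[
\mdim_M(X)=\limsup_{\delta\to0}\frac{\htop(X,\delta)}{\log\frac1\delta},\qquad
D_\varepsilon(X)=\limsup_{\delta\to0}\ \sup_{x\in X}\frac{\htop(\Gamma_\varepsilon(x),\delta)}{\log\frac1\delta}.
\]
Define $\mdim_M^P$, $D^P_\varepsilon$ from $h^P$, and $\mdim_M^B$, $D^B_\varepsilon$ from $h^B$, in the same way. All statements and proofs below remain valid if $\limsup$ is replaced by $\liminf$ in these six definitions. The theorem of \cite{HZZ} is that the six quantities coincide if $\{F_n\}$ is tempered and
\begin{equation}\label{growth}
|F_n|/\log n\to\infty .
\end{equation}

We attach two numbers to the sequence. For $0<t\le1$ and a nonempty finite set $U\subset G$, let
\[
\mathcal H_t(U)=\{g\in G: |U\cap F_ng|>t|F_n|\text{ for some }n\},\qquad
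C(t)=\sup_U\frac{|\mathcal H_t(U)|}{|U|}.
\]
The set $\mathcal H_t(U)$ is finite, $C$ is non-increasing, and $C(1)=0$. The \emph{Tauberian threshold} of $\{F_n\}$ is
\[
\tau=\inf\{t\in(0,1]:C(t)<\infty\}\in[0,1].
\]
Let $a_m$ be the number of distinct sets of cardinality $m$ among the $F_n$. The \emph{growth exponent} of $\{F_n\}$ is
\[
\gamma=\limsup_{m\to\infty}\frac1m\log a_m\in[0,\infty].
\]
Neither number depends on the order of the sequence. We use the convention $0\cdot\infty=0$.

Our first result concerns Bowen's entropy.

\begin{theorem}\label{A}
\begin{enumerate}
\item For every $G$-action and every $\varepsilon>0$,
\[
(1-\tau)\,\mdim_M(X)\le D^B_\varepsilon(X)\le\mdim^B_M(X)\le\mdim_M(X).
\]
\item There is a $G$-action with $\mdim_M(X)=1$ and $D_\varepsilon^B(X)=\mdim_M^B(X)=1-\tau$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

For packing entropy there is a dichotomy.

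\begin{theorem}\label{B}
\begin{enumerate}
\item For every $G$-action and every $\varepsilon>0$,
\[
\mdim_M(X)=D_\varepsilon(X)\le D_\varepsilon^P(X)\le\mdim_M^P(X).
\]
If $\gamma<\infty$, all four quantities are equal.
\item If $\gamma=\infty$, there is a $G$-action with $\mdim_M(X)=0$ and $D^P_\varepsilon(X)=\mdim_M^P(X)=\infty$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

The equality $\mdim_M=D_\varepsilon$ is \cite[Theorem 4.4]{HZZ}.

Write $\htop(Z)=\sup_\delta\htop(Z,\delta)$ and $\hdim(Z)=\sup_\delta h^B(Z,\delta)$. Along every F\o lner sequence, the topological conditional entropy of $X$ and the relative entropy of a factor map $\pi:X\to Y$ satisfy
\begin{equation}\label{known}
h^*(X)=\lim_{\varepsilon\to0}\sup_{x\in X}\htop(\Gamma_\varepsilon(x)),\qquad
\htop(X|\pi)=\sup_{y\in Y}\htop(\pi^{-1}y);
\end{equation}
see \cite[Theorem 2.2]{DWZ} and \cite[Theorem 13.3]{DoZ}. The reader may take \eqref{known} as the definitions.

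\begin{theorem}\label{C}
\begin{enumerate}
\item For every $G$-action and every factor map $\pi:X\to Y$,
\begin{gather*}
(1-\tau)\,h^*(X)\le\lim_{\varepsilon\to0}\sup_{x\in X}\hdim(\Gamma_\varepsilon(x))\le h^*(X),\\
(1-\tau)\,\htop(X|\pi)\le\sup_{y\in Y}\hdim(\pi^{-1}y)\le\htop(X|\pi).
\end{gather*}
In particular $(1-\tau)\htop(X)\le\hdim(X)\le\htop(X)$.
\item If $\tau>0$ and $c>1-\tau$, there is a $G$-action with $\hdim(X)<c\,h^*(X)$. Since $h^*(X)\le\htop(X)$, the constant $1-\tau$ is optimal in all three inequalities.
\end{enumerate}
\end{theorem}

Call $\{F_n\}$ \emph{pointwise good} if the averages $A_nf(\omega)=|F_n|^{-1}\sum_{g\in F_n}f(g\omega)$ converge almost everywhere, for every probability preserving action of $G$ and every bounded measurable $f$.

\begin{cor}\label{D}
The following are equivalent.
\begin{enumerate}
\item $\{F_n\}$ is pointwise good.
\item $\tau=0$.
\item $D^B_\varepsilon(X)=\mdim_M(X)$ for all $G$-actions and all $\varepsilon>0$.
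\item $\mdim_M^B(X)=\mdim_M(X)$ for all $G$-actions.
\item $\lim_{\varepsilon\to0}\sup_x\hdim(\Gamma_\varepsilon(x))=h^*(X)$ for all $G$-actions.
\item $\sup_y\hdim(\pi^{-1}y)=\htop(X|\pi)$ for all factor maps.
\item $\hdim(X)=\htop(X)$ for all $G$-actions.
\end{enumerate}
The six quantities $\mdim_M$, $\mdim_M^P$, $\mdim_M^B$, $D_\varepsilon$, $D^P_\varepsilon$, $D^B_\varepsilon$ coincide for all $G$-actions if and only if $\tau=0$ and $\gamma<\infty$. Every tempered sequence meets both conditions, whether or not it satisfies \eqref{growth}.
\end{cor}

\begin{remark}
The examples of \S\ref{seqs} show the following. There are natural sequences with $\tau=\gamma=0$ which are not tempered in any order. The conditions $\tau=0$ and $\gamma<\infty$ are independent. Every $\tau\in[0,1]$ occurs for a sequence in $\mathbb Z$ satisfying \eqref{growth}, and $\tau=1$ occurs for a sequence of intervals. By (5), the question of \cite{HZ} therefore has a negative answer already for $G=\mathbb Z$.
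\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{F\o lner sequences}
The sequence $\{F_n\}$ is \emph{tempered} if there is $C_0$ with $|\bigcup_{k<n}F_k^{-1}F_n|\le C_0|F_n|$ for all $n$. We use the mean ergodic theorem and the following facts.
\begin{itemize}
\item Every F\o lner sequence has a tempered subsequence, and tempered F\o lner sequences are pointwise good \cite[Proposition 1.4 and Theorem 1.2]{Lin}.
\item $\mdim_M(X)$ does not depend on the F\o lner sequence. This follows from the Ornstein--Weiss lemma; see \cite[Proposition 3.5]{HZZ}.
\end{itemize}

\subsection{Entropies of subsets}\label{entropies}
For a nonempty finite $F\subset G$ let $d_F(x,y)=\max_{g\in F}d(gx,gy)$. Denote the open and closed $d_F$-balls in $X$ by $O^F_\delta(x)$ and $B^F_\delta(x)$. Let $s_F(Z,\delta)$ be the largest number of points of $Z$ whose mutual $d_F$-distances exceed $\delta$. Then
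\[
\htop(Z,\delta)=\limsup_{n\to\infty}\frac{\log s_{F_n}(Z,\delta)}{|F_n|}<\infty .
\]

The \emph{Bowen entropy} $h^B(Z,\delta)$ is the infimum of those $\lambda>0$ such that, for every $N$, the set $Z$ has a countable cover by balls $O_\delta^{F_{n_i}}(x_i)$ with $n_i\ge N$ and $\sum_i\ee^{-\lambda|F_{n_i}|}\le1$. Since $|F_n|\to\infty$, the bound $1$ can be replaced by any positive constant, and this is the definition of \cite{HZZ}.

Let $P_\lambda(Z,\delta)=\lim_{N\to\infty}\sup\sum_i\ee^{-\lambda|F_{n_i}|}$, where the supremum is over disjoint families of balls $B_\delta^{F_{n_i}}(x_i)$ with $x_i\in Z$ and $n_i\ge N$. The \emph{packing entropy} is
\[
h^P(Z,\delta)=\inf\Big\{\lambda>0:\ \inf_{Z\subset\bigcup_jZ_j}\sum_jP_\lambda(Z_j,\delta)=0\Big\},
\]
where the covers $\{Z_j\}$ are countable.

All three entropies are monotone in $Z$. Passing to a subsequence of $\{F_n\}$ does not increase $\htop$ or $h^P$. The next lemma is essentially in \cite[\S2]{DZZ}.

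\begin{lemma}\label{elem}
We have $h^B(Z,2\delta)\le\htop(Z,\delta)$, $\ h^B(Z,3\delta)\le h^P(Z,\delta)$ and $h^P(Z,\delta)\le\htop(Z,\delta)+\gamma$.
\end{lemma}

\begin{proof}
The open $2\delta$-balls around a maximal $\delta$-separated subset of $Z$ cover $Z$. This gives the first inequality.

Let $\lambda>h^P(Z,\delta)$, and choose a cover with $\sum_{j\ge1}P_\lambda(Z_j,\delta)<\frac12$. For each $j$ take $n_j$ large and a maximal disjoint family of balls $B^{F_{n_j}}_\delta(x)$ with $x\in Z_j$. Its weight is at most $P_\lambda(Z_j,\delta)+2^{-j-1}$, and the concentric open $3\delta$-balls cover $Z_j$. Summing over $j$ gives the second inequality.

Let $\lambda>\htop(Z,\delta)$ and $\lambda'>\gamma$. A disjoint family of closed $\delta$-balls centred in $Z$ contains at most $s_F(Z,\delta)$ balls belonging to a given set $F$. Hence $P_{\lambda+\lambda'}(Z,\delta)\le\lim_{M\to\infty}\sum_{m\ge M}a_m\ee^{-\lambda'm}=0$.
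\end{proof}

\subsection{Shift spaces}
All our examples lie in $[0,1]^G$, with the action $(gz)_h=z_{hg}$ and the metric $d(z,z')=\max_hw_h|z_h-z'_h|$. Here $0<w_h\le1$, $w_{e_G}=1$, and $w_h\to0$ at infinity. For $0<\delta\le1$ let $S_\delta=\{h:w_h\ge\delta\}$. This is a finite set containing $e_G$, and $|S_\delta F_n|/|F_n|\to1$. We have $d_F(z,z')\ge\max_{h\in F}|z_h-z'_h|$, and
\begin{equation}\label{shift}
|z_h-z'_h|<\delta\ \text{ for all }h\in S_\delta F\quad\Longrightarrow\quad d_F(z,z')<\delta .
\end{equation}
So if a closed set $\Lambda\subset[0,1]$ is covered by $q$ sets of diameter less than $\delta$, then
\begin{equation}\label{alph}
\htop(\Lambda^G,\delta)\le\log q .
\end{equation}

\section{The Tauberian threshold}\label{thresh}

\subsection{Above the threshold: a covering lemma}

\begin{lemma}\label{cover}
Let $\tau<t<1$, $C=\max\{C(t),1\}$ and $\kappa>0$. For $1\le i\le M$, let $K_i\subset G$ and $\mathcal N_i\subset\mathbb N$ be finite sets such that $F_n\subset K_i$ for $n\in\mathcal N_i$, and
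\begin{equation}\label{levels}
|K_i^{-1}F_n\setminus F_n|\le\kappa|F_n|\qquad\text{whenever }n\in\mathcal N_j\text{ and }j>i .
\end{equation}
Let $H\subset G$ be finite, and assume that each $H_i=\{g\in H:K_ig\subset H\}$ satisfies $|H\setminus H_i|\le\kappa|H|$. Suppose that for every $i$ and every $g\in H_i$ we are given a tile $T(i,g)=F_ng$ with $n=n(i,g)\in\mathcal N_i$. Then there is a set $I$ of pairs $(i,g)$ such that
\[
\sum_{(i,g)\in I}|T(i,g)|\le\frac{|H|}{1-t},\qquad
\Big|H\setminus\bigcup_{(i,g)\in I}T(i,g)\Big|\le\Big(\frac{2\kappa}{1-t}+\Big(1-\frac1C\Big)^M\Big)|H| .
\]
\end{lemma}

\begin{proof}
We treat the levels $i=M,M-1,\dots,1$ in turn. Let $W_{i+1}$ be the union of the tiles selected at levels above $i$, with $W_{M+1}=\emptyset$. Put
\[
R_i=\{g\in H_i:K_ig\cap W_{i+1}=\emptyset\}.
\]
Run through $R_i$ in any order. Select $(i,g)$ if at most $t|T(i,g)|$ points of $T(i,g)$ lie in the tiles of level $i$ selected so far. Let $U_i\subset H\setminus W_{i+1}$ be the union of the tiles selected at level $i$.

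Every selected tile $T$ covers at least $(1-t)|T|$ new points of $H$. This gives the first inequality, at every stage of the process.

Every $g\in R_i$, selected or not, satisfies $|U_i\cap T(i,g)|>t|T(i,g)|$. Thus $R_i\subset\mathcal H_t(U_i)$, and $|U_i|\ge|R_i|/C$. A point of $H\setminus W_{i+1}$ outside $R_i$ lies either in $H\setminus H_i$, or in $K_i^{-1}T\setminus T$ for a selected tile $T$ of higher level. By \eqref{levels} and the first inequality,
\[
|R_i|\ge\ell_{i+1},\qquad\text{where }\ \ell_j=|H\setminus W_j|-\frac{2\kappa}{1-t}|H| .
\]
Hence $\ell_i=\ell_{i+1}-|U_i|\le(1-1/C)\ell_{i+1}$. Since $\ell_{M+1}\le|H|$, the second inequality follows.
\end{proof}

\subsection{Below the threshold: sweeping with few windows}
A \emph{$t$-window} is a pair $(n,E)$ with $E\subset F_n$ and $|E|>t|F_n|$. A random subset of $G$ is \emph{invariant} if its law is invariant under right translations. A \emph{$\theta$-random set} contains each element independently with probability $\theta$.

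\begin{lemma}\label{sweep}
Let $0<t<\tau$ and $0<\theta<1$. There are an invariant random set $Z\subset G$ with $\Prob(e_G\in Z)\le2\theta$ and deterministic nonempty finite families $\mathcal L_1,\mathcal L_2,\dots$ of $t$-windows such that, for every $k$:
\begin{enumerate}
\item $n\ge k$ for all $(n,E)\in\mathcal L_k$, and $\sum_{(n,E)\in\mathcal L_k}(\theta/2)^{|F_n|}\le1$;
\item for every $g\in G$ there is $(n,E)\in\mathcal L_k$ with $Eg\subset Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a $\theta$-random set. The same $W$ will serve for all $k$. Fix $k$ and put
\[
a=2^{-k-1}\theta,\qquad p=\frac a{9|F_k|},\qquad L=\log\frac1p,\qquad r=\frac Lp .
\]
Choose $N\ge k$ such that $2^{|F_n|}\ge6r$ for all $n\ge N$.

\smallskip
\emph{Step 1: a sparse set which usually contains a window.}
The indices $n<N$ contribute at most $|U|\sum_{n<N}|F_n|$ points to $\mathcal H_t(U)$. As $C(t)=\infty$, there is a nonempty finite $U$ for which the finite set
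\[
V=\{v\in G:|U\cap F_nv|>t|F_n|\text{ for some }n\ge N\}
\]
satisfies $|V|\ge L|U|/a$. For each $v\in V$ fix such an index $n_v$ and let $E_v=Uv^{-1}\cap F_{n_v}$. Then $(n_v,E_v)$ is a $t$-window.

Let $P$ be an $(L/|V|)$-random set, independent of $W$ and of the sets chosen for other values of $k$. Put $A=UP$. Then $\Prob(e_G\in A)\le L|U|/|V|\le a$, and $v^{-1}\in P$ implies $E_v\subset A$. Order $V$, and let $p_v$ be the probability that $v$ is the first element of $V$ with $v^{-1}\in P$. Then
\[
1\ge\sum_{v\in V}p_v=1-(1-L/|V|)^{|V|}\ge1-p .
\]

\smallskip
\emph{Step 2: discarding most of the windows.}
For $B\subset G$ define
\[
\varphi(B)=\sum_{v\in V:\ E_v\subset B}p_v\,\theta^{-|E_v|}.
\]
This function increases with $B$. The law of $W\cup E_v$ is the law of $W$ conditioned on the event $E_v\subset W$, which has probability $\theta^{|E_v|}$. Therefore
\begin{equation}\label{plant}
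\begin{aligned}
\Prob\big(\varphi(A\cup W)\le p\big)&\le p+\sum_vp_v\,\Prob\big(\varphi(E_v\cup W)\le p\big)\\
&=p+\sum_vp_v\,\theta^{-|E_v|}\,\Prob\big(E_v\subset W,\ \varphi(W)\le p\big)\\
&=p+\mathbb E\big[\varphi(W)\mathbf 1_{\{\varphi(W)\le p\}}\big]\le2p .
\end{aligned}
\end{equation}

Now form $V'\subset V$ by keeping each $v$ with probability $\min\{1,rp_v\theta^{-|E_v|}\}$, independently of everything else. The expectation of $\sum_{v\in V'}\theta^{|E_v|}$ is at most $r$. If $B$ is fixed and $\varphi(B)>p$, the probability that no $v\in V'$ has $E_v\subset B$ is at most $\ee^{-r\varphi(B)}\le p$. Together with \eqref{plant}, this shows that the probability that no $v\in V'$ has $E_v\subset A\cup W$ is at most $3p$ on average over $V'$. By Markov's inequality we can fix one set $V'$ with
\begin{equation}\label{thin}
\sum_{v\in V'}\theta^{|E_v|}\le3r,\qquad\Prob\big(E_v\not\subset A\cup W\text{ for all }v\in V'\big)\le9p .
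\end{equation}

\smallskip
\emph{Step 3: the remaining positions.}
Let $D$ be the set of $g\in G$ such that $E_vg\not\subset A\cup W$ for all $v\in V'$. By invariance and \eqref{thin}, $\Prob(g\in D)\le9p=a/|F_k|$ for every $g$. Put
\[
Z_k=A\cup F_kD,\qquad\mathcal L_k=\{(n_v,E_v):v\in V'\}\cup\{(k,F_k)\}.
\]
Then $\Prob(e_G\in Z_k)\le2a=2^{-k}\theta$. For every $g$, some $(n,E)\in\mathcal L_k$ has $Eg\subset W\cup Z_k$. The sum in (1) is at most $3r/(6r)+1/2=1$.

Finally, $Z=W\cup\bigcup_kZ_k$ depends equivariantly on independent invariant random sets. So it is invariant, and it has the required properties.
\end{proof}

\subsection{The pointwise ergodic theorem}
The following equivalence is of a classical kind \cite{BF,Cal,Con}. We include the proof for completeness.

\begin{prop}\label{good}
The sequence $\{F_n\}$ is pointwise good if and only if $\tau=0$. A tempered F\o lner sequence has $\tau=0$ and $\gamma<\infty$.
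\end{prop}

\begin{proof}
Suppose $\tau>0$, and apply Lemma \ref{sweep} with $2\theta<t<\tau$. The law of $\mathbf 1_Z$ is an invariant measure on $\{0,1\}^G$. For $f(\omega)=\omega_{e_G}$ we have $\limsup_nA_nf\ge t$ almost surely, while $\int A_nf\le2\theta<t$. By bounded convergence, $A_nf$ does not converge almost everywhere.

Suppose $\tau=0$. Let $G$ preserve a probability measure $\mu$, let $B$ be a measurable set, and let $0<t<1$. Put $K=\bigcup_{n\le N}F_n$. If $h\in F_m$ and $\max_{n\le N}A_n\mathbf 1_B(h\omega)>t$, then $h\in\mathcal H_t(\{g\in KF_m:g\omega\in B\})$. Integrating in $\omega$ gives
\[
|F_m|\,\mu\{\max\nolimits_{n\le N}A_n\mathbf 1_B>t\}\le C(t)|KF_m|\,\mu(B).
\]
Letting $m\to\infty$ and then $N\to\infty$, we obtain $\mu\{\sup_nA_n\mathbf 1_B>t\}\le C(t)\mu(B)$.

Let $|f|\le1$, and let $\bar f$ be its conditional expectation on the invariant sets. Put $u_m=A_mf-\bar f$. Then $|u_m|\le2$, and $u_m\to0$ in $L^2$. For fixed $m$, the F\o lner property gives $A_n(f-A_mf)\to0$ uniformly. Hence, with $B_m=\{|u_m|>t\}$,
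\[
\limsup_n|A_nf-\bar f|=\limsup_n|A_nu_m|\le t+2\sup_nA_n\mathbf 1_{B_m}.
\]
The left side thus exceeds $3t$ on a set of measure at most $C(t)\mu(B_m)$, which tends to $0$. As $t$ is arbitrary, $A_nf\to\bar f$ almost everywhere.

Let $\{F_n\}$ be tempered. It is pointwise good by \cite{Lin}, so $\tau=0$. If $a_m>0$, let $n$ be the last index with $|F_n|=m$, and pick $g\in F_n$. Every $F_k$ with $k<n$ is contained in $g\big(\bigcup_{j<n}F_j^{-1}F_n\big)^{-1}$, a set with at most $C_0m$ elements. Hence $a_m\le2^{C_0m}+1$.
\end{proof}

\section{Proofs of the inequalities}\label{proofs}

One estimate covers both stable sets and fibres. Let $X$ and $Y$ be $G$-actions and let $\Delta\subset Y\times X$ be closed. For $y\in Y$ and $H\subset G$ put
\[
\Delta^H(y)=\{x\in X:(gy,gx)\in\Delta\text{ for all }g\in H\}.
\]
The following extends \cite[Proposition 4.1]{HZZ}, in metric form, to all F\o lner sequences.

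\begin{prop}\label{key}
If $\tau<1$, then for every $\delta>0$,
\[
\limsup_{n\to\infty}\frac1{|F_n|}\log\sup_{y\in Y}s_{F_n}(\Delta^{F_n}(y),2\delta)\le\frac1{1-\tau}\sup_{y\in Y}h^B(\Delta^G(y),\delta).
\]
\end{prop}

\begin{proof}
Fix $t\in(\tau,1)$, $\lambda>\sup_yh^B(\Delta^G(y),\delta)$ and $\kappa>0$. Fix a finite cover $\mathcal V$ of $X$ by open $\delta$-balls. With $C$ as in Lemma \ref{cover}, choose $M$ such that $(1-1/C)^M\le\kappa$. By the entropy bound for binomial sums, we can then choose $m$ so large that, for all $l\in\mathbb N$, a set with $Ml$ elements has at most $\ee^{\kappa l}$ subsets of size at most $l/((1-t)m)$.

\smallskip
\emph{Construction of the levels.}
Let $N\in\mathbb N$ and $y\in Y$. As $\Delta^G(y)$ is compact, there is a finite family $\mathcal C$ of pairs $(n,O)$, where $n\ge N$ and $O$ is an open $\delta$-ball for $d_{F_n}$, such that the balls cover $\Delta^G(y)$ and
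\begin{equation}\label{weight}
\sum_{(n,O)\in\mathcal C}\ee^{-\lambda|F_n|}\le1 .
\end{equation}
There is a finite $S\subset G$ such that the same balls cover $\Delta^S(y')$ for all $y'$ near $y$. Otherwise we could find $y_k\to y$, finite sets $S_k\uparrow G$, and uncovered points $x_k\in\Delta^{S_k}(y_k)$. Any limit point of the $x_k$ would be an uncovered point of $\Delta^G(y)$.

By the compactness of $Y$, finitely many families $\mathcal C$ suffice. We obtain finite sets $K\subset G$ and $\mathcal N\subset[N,\infty)$, with $F_n\subset K$ for $n\in\mathcal N$, such that for every $y\in Y$ some family $\mathcal C(y)$ with indices in $\mathcal N$ satisfies \eqref{weight} and covers $\Delta^K(y)$.

Carry this out $M$ times, obtaining $K_i$, $\mathcal N_i$ and $\mathcal C_i(y)$ for $i=1,\dots,M$. Each time take $N$ so large that \eqref{levels} holds and $|F_n|\ge m$ for all $n\ge N$.

\smallskip
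\emph{Coding.}
Let $H$ be a member of the F\o lner sequence with index so large that $|H\setminus H_i|\le\kappa|H|$ for all $i$. Fix $y\in Y$, and let $x\in\Delta^H(y)$. For $g\in H_i$ we have $gx\in\Delta^{K_i}(gy)$. So we may choose $(n,O)\in\mathcal C_i(gy)$ with $gx\in O$, and we set $T(i,g)=F_ng$. Let $I$ be given by Lemma \ref{cover}. The \emph{code} of $x$ consists of:
\begin{enumerate}
\item the set $I\subset\{1,\dots,M\}\times H$;
\item the chosen pair $(n,O)\in\mathcal C_i(gy)$, for each $(i,g)\in I$;
\item a member of $\mathcal V$ containing $hx$, for each $h\in H$ outside the selected tiles.
\end{enumerate}
Two points of $\Delta^H(y)$ with the same code are at $d_H$-distance less than $2\delta$. It remains to count the codes.

Since $|I|\le|H|/((1-t)m)$, there are at most $\ee^{\kappa|H|}$ possibilities for (1). Given $I$, each possibility for (2) has $\sum|F_n|\le|H|/(1-t)$. The families $\mathcal C_i(gy)$ do not depend on $x$, so the number of possibilities is at most
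\[
\ee^{\lambda|H|/(1-t)}\prod_{(i,g)\in I}\ \sum_{(n,O)\in\mathcal C_i(gy)}\ee^{-\lambda|F_n|}\le\ee^{\lambda|H|/(1-t)} .
\]
The data (1) and (2) determine the uncovered part of $H$, which has at most $3\kappa|H|/(1-t)$ points. Altogether, uniformly in $y$,
\[
\frac{\log s_H(\Delta^H(y),2\delta)}{|H|}\le\kappa+\frac{\lambda+3\kappa\log|\mathcal V|}{1-t}.
\]
Take the upper limit in $H$. Then let $\kappa\to0$, $t\downarrow\tau$ and $\lambda\downarrow\sup_yh^B(\Delta^G(y),\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\,(1)]
The last two inequalities follow from monotonicity and Lemma \ref{elem}. For the first we may assume $\tau<1$. Take $Y=X$ and $\Delta=\{(y,x):d(y,x)\le\varepsilon\}$, so that $\Delta^{F}(y)=B^F_\varepsilon(y)$ and $\Delta^G(y)=\Gamma_\varepsilon(y)$. The space $X$ is covered by $s_{F_n}(X,\varepsilon)$ balls $B_\varepsilon^{F_n}(y)$. So Proposition \ref{key} gives
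\[
\htop(X,2\delta)\le\htop(X,\varepsilon)+\frac1{1-\tau}\sup_{x\in X}h^B(\Gamma_\varepsilon(x),\delta).
\]
The first term on the right is finite and independent of $\delta$. Divide by $\log\frac1\delta$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\,(1)]
Pass to a tempered subsequence. This does not change $\mdim_M(X)$ and does not increase $D_\varepsilon$ or $D_\varepsilon^P$. Along the subsequence we have $\tau=0$ by Proposition \ref{good}. Hence Theorem \ref{A}\,(1) and Lemma \ref{elem} give $\mdim_M=D_\varepsilon^B\le\min\{D_\varepsilon,D^P_\varepsilon\}$ there. It follows that $\mdim_M\le\min\{D_\varepsilon,D_\varepsilon^P\}$ along the original sequence.

The inequalities $D_\varepsilon\le\mdim_M$ and $D_\varepsilon^P\le\mdim_M^P$ hold by monotonicity. If $\gamma<\infty$, Lemma \ref{elem} gives $\mdim_M^P\le\mdim_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\,(1)]
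Since $\Delta^G(y)\subset\Delta^{F_n}(y)$, Proposition \ref{key} and Lemma \ref{elem} give
\[
(1-\tau)\sup_y\htop(\Delta^G(y))\le\sup_y\hdim(\Delta^G(y))\le\sup_y\htop(\Delta^G(y)).
\]
Apply this to the set $\Delta$ used for Theorem \ref{A} and to $\Delta=\{(\pi x,x):x\in X\}$, and use \eqref{known}. The last assertion is the case where $Y$ is a point.
\end{proof}

\section{The constructions}\label{constr}

\subsection{Proof of Theorem \ref{A}\,(2)}
If $\tau=0$, take $X=[0,1]^G$, which has $\mdim_M(X)=1$, and apply part (1). So let $\tau>0$. Choose $0<t_j<\tau$ with $t_j\to\tau$, and put $\theta_j=2^{-j}$ and $\delta_j=2^{-j^2}$ for $j\ge1$. Applying Lemma \ref{sweep} to $t_j$ and $\theta_j$ gives random sets $Z^{(j)}$, which we take independent, and families $\mathcal L_{j,k}$. Define
\[
X=\big\{z\in[0,1]^G:\ \forall j,k\ \ \forall g\in G\ \ \exists(n,E)\in\mathcal L_{j,k}\ \text{ with }z\le\delta_j\text{ on }Eg\big\}.
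\]
This set is invariant and contains $0$. It is closed because each $\mathcal L_{j,k}$ is finite.

\smallskip
\emph{The metric mean dimension is $1$.}
The upper bound follows from \eqref{alph}. Fix $J\ge2$ and let $Z=\bigcup_{j>J}Z^{(j)}$, so that $\Prob(g\in Z)\le2^{1-J}$ for every $g$. For each $n$, some realization satisfies $|Z\cap F_n|\le2^{1-J}|F_n|$. Every $z\in[0,\delta_J]^G$ which vanishes on $Z$ belongs to $X$: the conditions with $j\le J$ hold trivially, and the others hold by Lemma \ref{sweep}\,(2). The interval $[0,\delta_J]$ contains at least $\delta_J/\delta$ points whose mutual distances exceed $\delta$. Hence, for $\delta<\delta_J$,
\[
\htop(X,\delta)\ge(1-2^{1-J})\log(\delta_J/\delta).
\]
Letting $\delta\to0$ and then $J\to\infty$ shows that $\htop(X,\delta)/\log\frac1\delta\to1$.

\smallskip
\emph{The Bowen dimension is at most $1-\tau$.}
Let $\delta_j<\delta\le\delta_{j-1}$ with $j\ge2$, and let $\kappa>0$. Divide $[0,1]$ into at most $2/\delta$ intervals of length less than $\delta$. For every $k$, the sets
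\[
X_{n,E}=\{z\in X:z\le\delta_j\text{ on }E\},\qquad(n,E)\in\mathcal L_{j,k},
\]
cover $X$. By \eqref{shift}, each $X_{n,E}$ is covered by at most $(2/\delta)^{|S_\delta F_n|-|E|}$ open $\delta$-balls for $d_{F_n}$. For large $k$ the exponent is at most $(1-t_j+\kappa)|F_n|$. Put
\[
\lambda=(1-t_j+\kappa)\log(2/\delta)+\log(2/\theta_j).
\]
The total weight of these balls is at most $\sum_{(n,E)\in\mathcal L_{j,k}}(\theta_j/2)^{|F_n|}\le1$, and all their indices are at least $k$. Thus $h^B(X,\delta)\le\lambda$. Letting $\kappa\to0$, we get
\[
h^B(X,\delta)\le(1-t_j)\log(2/\delta)+(j+1)\log2 .
\]
Since $\log\frac1\delta\ge(j-1)^2\log2$, this gives $\mdim^B_M(X)\le1-\tau$. Part (1) now forces $D^B_\varepsilon(X)=\mdim_M^B(X)=1-\tau$.\qed

\subsection{Proof of Theorem \ref{C}\,(2)}
Choose $0<t<\tau$ and $0<\theta<\frac12$ with $1-t<c(1-2\theta)$. Let $Z$ and $\mathcal L_k$ be given by Lemma \ref{sweep}. For an integer $q\ge2$ put
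\[
X_q=\big\{z\in\{0,\tfrac1q,\dots,\tfrac{q-1}q\}^G:\ \forall k\ \ \forall g\ \ \exists(n,E)\in\mathcal L_k\ \text{ with }z=0\text{ on }Eg\big\}.
\]
Let $X=\bigcup_{j\ge0}2^{-j}X_q$. This set contains $0$ and is compact and invariant.

The subshift $X_q$ contains every configuration that vanishes on a realization of $Z$. As above, this gives $\htop(X_q)\ge(1-2\theta)\log q$. For every $\varepsilon>0$, the set $\Gamma_\varepsilon(0)$ contains one of the copies $2^{-j}X_q$. So $h^*(X)\ge(1-2\theta)\log q$ by \eqref{known}.

Fix $0<\delta\le1$. The copies with $2^{-j}<\delta$ lie in the single ball $O^{F_n}_\delta(0)$, for any $n$. Each of the finitely many other copies is covered as in the previous proof, using $q^{|S_\delta F_n|-|E|}$ balls for each $(n,E)\in\mathcal L_k$. Therefore
\[
\hdim(X)\le(1-t)\log q+\log(2/\theta).
\]
For large $q$ this is less than $c(1-2\theta)\log q\le c\,h^*(X)$.\qed

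\subsection{Proof of Theorem \ref{B}\,(2)}
Let $\gamma=\infty$. We build a subshift in which the Bowen balls attached to many different F\o lner sets are disjoint.

\smallskip
\emph{The data.}
We define inductively finite sets $\emptyset=Q_0\subset Q_1\subset\cdots$, elements $s_k\in G$, integers $m_k\uparrow\infty$, and families $\mathcal P_k$ of distinct members of $\{F_n\}$ of cardinality $m_k$. Given the data up to $k-1$, choose $s_k\notin Q_{k-1}Q_{k-1}^{-1}\cup\{e_G\}$, and put
\[
T_k=\{e_G,s_1^{\pm1},\dots,s_k^{\pm1}\}\,Q_{k-1}.
\]
By the F\o lner property, every sufficiently large member $F$ of the sequence contains a point $g_k(F)$ such that both $g_k(F)$ and $s_kg_k(F)$ lie in $F\setminus T_k$. As $\gamma=\infty$, we can take $m_k>m_{k-1}$ large enough for this and with $a_{m_k}\ge2^{|Q_{k-1}|}\ee^{2km_k}$.

Applying the pigeonhole principle twice, we find a family $\mathcal P_k$ of at least $\ee^{km_k}$ members of cardinality $m_k$ such that:
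\begin{itemize}
\item they all have the same intersection with $Q_{k-1}$;
\item the map $g_k$ is either injective or constant on $\mathcal P_k$.
\end{itemize}
Put $Q_k=Q_{k-1}\cup\bigcup_{F\in\mathcal P_k}F$. Note that $s_k\in Q_kQ_k^{-1}$, so the $s_k$ are distinct.

For $F\in\mathcal P_k$, let $u_{k,F}$ be the word on $F\setminus Q_{k-1}$ that equals $2$ at $g_k(F)$, equals $3$ at $s_kg_k(F)$, and equals $1$ elsewhere. Let $\Omega=\prod_k\mathcal P_k$. For $\omega\in\Omega$, let $z(\omega)\in\{0,1,2,3\}^G$ equal $u_{k,\omega_k}$ on $\omega_k\setminus Q_{k-1}$ for every $k$, and $0$ elsewhere. Let $X_0$ be the closure of the union of the orbits of the points $z(\omega)$.

\smallskip
\emph{Claim 1. If $z(\omega)_h=2$ and $z(\omega)_{s_kh}=3$, then $h=g_k(\omega_k)$.}

We have $h=g_i(\omega_i)$ and $s_kh=s_jg_j(\omega_j)$ for some $i$ and $j$. If $i=j$, then $s_k=s_i$, so $i=k$ as required. Suppose $i\ne j$, and let $l=\max\{i,j\}$. If $l<k$, then $s_k\in Q_{k-1}Q_{k-1}^{-1}$, which is false. If $l\ge k$, then one of $g_l(\omega_l)$ and $s_lg_l(\omega_l)$ lies in $s_k^{\pm1}Q_{l-1}\subset T_l$, which is also false.

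\smallskip
\emph{Claim 2. If $F\ne F'$ belong to $\mathcal P_k$, no point of $X_0$ extends both $u_{k,F}$ and $u_{k,F'}$.}

Extending both words is an open condition. So it suffices to exclude the points $bz(\omega)$ with $b\in G$. If such a point extends both words, Claim 1 gives $g_k(F)b=g_k(\omega_k)=g_k(F')b$. Hence $g_k$ is not injective on $\mathcal P_k$. It is therefore constant, and $b=e_G$. Then $z(\omega)$ is nonzero on $(F\cup F')\setminus Q_{k-1}$, so this set is contained in $\omega_k\setminus Q_{k-1}$. This is impossible, because $F\setminus Q_{k-1}$ and $F'\setminus Q_{k-1}$ are distinct and both have the cardinality of $\omega_k\setminus Q_{k-1}$.

\smallskip
\emph{The action.}
Let $X=\{0\}\cup\bigcup_{j\ge1}4^{-j}X_0\subset[0,1]^G$. This set is compact and invariant. Its symbols are covered by $O(\log\frac1\delta)$ sets of diameter less than $\delta$, so $\mdim_M(X)=0$ by \eqref{alph}.

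Given $\varepsilon>0$, choose $j$ with $3\cdot4^{-j}\le\varepsilon$. Then $4^{-j}X_0\subset\Gamma_\varepsilon(0)$. Let $\delta<4^{-j-1}$. The nonzero symbols of $4^{-j}X_0$ occur in no other copy, and each is at distance more than $\delta$ from every other symbol of $X$. So if $\omega_k=F$, then every point of the ball $B^F_\delta(4^{-j}z(\omega))$ in $X$ has the form $4^{-j}y$, where $y\in X_0$ extends $u_{k,F}$. By Claim 2, such balls are disjoint for different $F\in\mathcal P_k$.

Let $\{Z_i\}$ be a countable cover of $\Gamma_\varepsilon(0)$. By Baire's theorem, for some $i$ the set $\Omega'=\{\omega:4^{-j}z(\omega)\in Z_i\}$ is dense in a cylinder of $\Omega$. Thus for all large $k$ and every $F\in\mathcal P_k$, there is $\omega\in\Omega'$ with $\omega_k=F$. We obtain $|\mathcal P_k|$ disjoint balls centred in $Z_i$, with total weight at least $\ee^{(k-\lambda)m_k}$. Hence $P_\lambda(Z_i,\delta)=\infty$ for every $\lambda$. It follows that $h^P(\Gamma_\varepsilon(0),\delta)=\infty$ for all small $\delta$.\qed

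\subsection{Proof of Corollary \ref{D}}
Proposition \ref{good} gives the equivalence of (1) and (2), and the assertion on tempered sequences. Theorem \ref{A} shows that (2) is equivalent to each of (3) and (4). Theorem \ref{C}\,(1) shows that (2) implies (5), (6) and (7). If $\tau>0$, Theorem \ref{C}\,(2) with $c=1$ gives an action violating (5) and (7). Its factor map onto a point violates (6). The assertion on the six quantities follows from Theorems \ref{A} and \ref{B}.\qed

\subsection{Examples of sequences}\label{seqs}
Intervals below are intervals of integers.

\smallskip
(a) Consider any F\o lner sequence of boxes $[0,a)\times[0,b)$ in $\mathbb Z^2$. There are at most $m$ such boxes of area $m$, so $\gamma=0$. Its maximal operator is dominated by the composition of two one-dimensional Hardy--Littlewood operators, and so is bounded on $\ell^2$. Thus $C(t)=O(t^{-2})$ and $\tau=0$, and all the formulas of Corollary \ref{D} hold.

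If the sequence contains $[0,a)\times[0,a^2)$ and $[0,a^2)\times[0,a)$ for infinitely many $a$, it is not tempered in any order. Indeed, these two boxes have $a^3$ points each, while their difference set has at least $a^4$.

\smallskip
(b) Let $0<s\le1$. List the sets
\[
F_{l,a}=[\lfloor sl\rfloor-l,0)\cup[a,a+\lfloor sl\rfloor),\qquad l\ge1,\quad0\le a<l^2,
\]
in order of increasing $l$. They form a F\o lner sequence in $\mathbb Z$ with $|F_{l,a}|=l$, and it satisfies \eqref{growth}. We claim that $\tau=s$.

For $t<s$ and large $l$, the set $U=[0,\lfloor sl\rfloor)$ has $-a\in\mathcal H_t(U)$ for all $0\le a<l^2$. So $C(t)=\infty$. For $t>s$, the inequality $|U\cap(F_{l,a}+g)|>tl$ implies $|U\cap[g-l,g)|>(t-s)l$. So $C(t)<\infty$ by the Hardy--Littlewood inequality.

For $s=1$ we obtain a sequence of intervals along which some $\mathbb Z$-action has $\mdim_M=1$ and $\mdim_M^B=0$.

\smallskip
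(c) The sets $[0,l)\cup\{a\}$, with $l\ge1$ and $l\le a<2^{l^2}$, have $\gamma=\infty$. They have $\tau=0$, again by the Hardy--Littlewood inequality. Along this sequence the Bowen formula holds for all actions, while the packing formula fails for some.

\end{document}
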